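\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of modular functors on the rigged moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modular functor in the sense of G. Segal assigns vector spaces to Riemann surfaces with parametrized boundary, compatibly with sewing. The spaces are normally required to vary holomorphically, and often to carry a projectively flat connection. We drop both requirements. We assume only that one numerical function, obtained by sewing two disks into a sphere, is Borel measurable, and prove the following.
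(1) Every such functor, of any rank, is uniquely a topological modular functor twisted by complex powers of the determinant line and of its conjugate.
(2) The one-dimensional functors form the group $\Z\times\C$.
(3) A finite-dimensional functor extends continuously to quasisymmetric parametrizations if and only if both of its central charges vanish.

The proof combines local changes of complex structure with a Gaussian average over Schwarzian derivatives.
\end{abstract}

\keywords{Modular functors, conformal field theory, sewing, rigged Riemann surfaces, determinant line}
\subjclass[2020]{Primary 30F60; Secondary 81T40}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement and discussion of results}

The conformal blocks of a chiral conformal field theory (CFT) are vector spaces attached to \emph{rigged} Riemann surfaces, that is, surfaces with parametrized boundary. Segal \cite{Segal} axiomatized their behavior under sewing in the notion of a modular functor, and asked that they depend holomorphically on the surface. Radnell and Schippers \cite{RS} supplied a setting in which this requirement makes sense: the moduli spaces of quasisymmetrically rigged surfaces are complex manifolds, and sewing is holomorphic.

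Here we ask which modular functors exist, and how much of their analytic structure is forced by the sewing law. Unless stated otherwise, riggings are analytic.

There is a standard supply of examples. Let $\D$ be the square of the determinant line. Let $V$ be a \emph{flat}, or topological, modular functor. This is a system of representations of centrally extended mapping class groups, in which the central generator acts by a number $\kappa$ called the anomaly. If $a,b\in\C$ and $e^{2\pi i(a-b)}=\kappa$, one can form the modular functor
\[
V[a,b]=V\otimes\D^{a}\otimes\overline{\D}{}^{\,b}.
\]
Precise definitions are in Section \ref{prelim}. The numbers $4a$ and $4b$ are the two central charges, normalized so that the Hodge line has charges $2$ and $0$.

Now let $E$ be any assignment of vector spaces satisfying the sewing axioms, with no topology. Take two rigged disks of each orientation and sew them in the four possible ways. The four pairings have a \emph{cross-ratio} in $\C^*$. We call $E$ \emph{measurable} if this number is a Borel function of the disks (Definition \ref{de:meas}). Continuous, smooth and holomorphic functors are all measurable.

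\begin{theorem}\label{th:main}
Let $E$ be a measurable modular functor. There are unique $a,b\in\C$, and a flat modular functor $V$ with anomaly $e^{2\pi i(a-b)}$, such that $E\cong V[a,b]$. For fixed $(a,b)$, the assignment $V\mapsto V[a,b]$ is an equivalence from the groupoid of flat modular functors with this anomaly to the groupoid of measurable modular functors with exponents $(a,b)$.
\end{theorem}

The set of labels and the dimensions of the spaces may be infinite, and no regularity is assumed on surfaces other than disks. Thus the connection, the central charges and the smooth dependence on moduli all follow from sewing. For finite-dimensional $E$ we also obtain the following.

\begin{enumerate}
\item $E$ admits a holomorphic structure if and only if $b=0$. The difference $a-b$ is always rational (Corollary \ref{co:regular}).
\item If $E$ is one-dimensional, then $E\cong\D^a\otimes\overline{\D}{}^{\,b}$ with $a-b\in\Z$ (Theorem \ref{th:rankone}).
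\item $E$ extends continuously to the quasisymmetrically rigged moduli spaces of \cite{RS} if and only if $a=b=0$. In that case it extends holomorphically (Theorem \ref{th:qs}).
\end{enumerate}

Theorem \ref{th:main} is false without measurability, and we do not classify the non-measurable functors. See Section \ref{conclusion}.

\subsection{Background}

For holomorphic functors, Segal \cite[\S5]{Segal} derived a projectively flat connection from the action of the Lie algebra of vector fields. He also outlined a proof that the one-dimensional holomorphic functors are the even powers of the determinant line, a statement known as the Mumford--Segal theorem. Details were added by Huang \cite[Appendix D]{Huang} and Kriz \cite{Kriz}. Kriz and Lai \cite{KL} obtained the projective trivialization by cutting out disks, and Section \ref{se:transport} uses the same idea.

In the algebro-geometric definition of Bakalov and Kirillov \cite[Chapter 6]{BK}, the connection and the central charge are part of the data. Under their axioms, modular functors correspond essentially to modular fusion categories. The last step in that correspondence was taken by Etingof and Penneys \cite{EP}. We do not use these categorical results.

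Outside the holomorphic setting, the closest work is that of Maibach and Peltola \cite{MP}. They classify extensions of the sewing operation by the positive reals, assuming smoothness and a locality condition, and identify the disk-disk cocycle with the Loewner energy. Our argument also rests on the sewing of two disks. Theorem \ref{th:main} assumes neither smoothness nor locality, and it treats complex coefficients, both chiralities and arbitrary rank together.

The analytic step adapts two older ideas. One is that a cocycle on a Lie group can be smoothed by averaging. The other, which underlies Shavgulidze's measures on diffeomorphism groups \cite{Sh}, is that composition with a regular map changes the highest derivatives of a rough map only by more regular terms. This lets a Gaussian measure play the role of Haar measure.

Finally, the determinant line is known to be tied to the Weil--Petersson class of riggings, which is smaller than the quasisymmetric class; see \cite{TT} and the discussion in \cite{RSS}. Statement (3) above shows that the obstruction to quasisymmetric riggings is shared by every modular functor with a non-zero central charge.

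\subsection{Outline}

Section \ref{prelim} gives the definitions and the results we quote. In Section \ref{local} we study changes of complex structure supported in a disk, and define the cross-ratio. Section \ref{regularity} is the analytic part of the paper: a measurable cross-ratio is shown to be differentiable, and is then computed. In Section \ref{flat} we construct the flat structure and prove Theorem \ref{th:main}. Sections \ref{rankone} and \ref{qs} treat one-dimensional functors and quasisymmetric riggings. A list of notation is in Section \ref{notation}.

\section{Preliminaries}\label{prelim}

\subsection{Rigged surfaces and modular functors}

A \emph{rigged surface} is a compact Riemann surface, possibly disconnected or without boundary. Each boundary component is declared incoming or outgoing and carries an orientation-preserving analytic parametrization by $S^1$. An outgoing component is sewn to an incoming one by matching the parameter $z$ with $1/z$. We fix a set $\Phi$ of labels with a distinguished element $1$. A \emph{labelled} surface has a label on each boundary component. Isomorphisms are conformal maps preserving all of these data.

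\begin{definition}\label{de:mf}
A \emph{modular functor} $E$ consists of the following.
\begin{enumerate}
\item[(M1)] A symmetric monoidal functor from labelled rigged surfaces and their isomorphisms, under disjoint union, to complex vector spaces, under tensor product.
\item[(M2)] Sewing isomorphisms $\bigoplus_{\phi\in\Phi}E(X_\phi)\to E(\check X)$. Here $\check X$ is obtained by sewing two boundary components of $X$, and $X_\phi$ is $X$ with both labelled $\phi$. These isomorphisms are natural and compatible with disjoint unions, and sewings of different pairs commute.
\end{enumerate}
It is subject to the normalization
\begin{enumerate}
\item[(M3)] If $D$ is a rigged disk, then $E(D)$ is a line when the label is $1$, and is zero otherwise.
\end{enumerate}
\end{definition}

By (M2) and (M3), $E(\Chat)$ is a line. The group $\mathrm{PSL}_2(\C)$ is perfect, so it acts trivially on this line. The values of $E$ on all Riemann spheres are therefore canonically identified with a single line $\Sph$.

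For a rigged surface $X$, let $\J(X)$ be the set of smooth complex structures which induce the given orientation and agree with the given structure near $\partial X$. We write $X_J$ for the resulting rigged surface. Using Beltrami coefficients, we regard $\J(X)$ as a convex set. For a compact set $K$ in the interior of $X$, the coefficients supported in $K$ form a subset $\J_K(X)$, to which we give the $C^\infty$ topology. Paths, homotopies and families are always taken inside some $\J_K(X)$.

We call $E$ \emph{continuous} if its spaces are finite-dimensional and form vector bundles over the sets $\J_K(X)$, compatibly as $K$ grows, and if unions, sewings and continuous families of isomorphisms induce continuous maps. We call it \emph{holomorphic} if, in addition, the bundles and maps are holomorphic over holomorphic families.

For a Beltrami coefficient $\sigma$ on $\Chat$, let $w^\sigma$ be the solution of the Beltrami equation fixing $0$, $1$ and $\infty$. We use three standard facts. The value $w^\sigma(z)$ is holomorphic in $\sigma\in L^\infty$ \cite{AB}. For $k<1$, the maps $w^\sigma$ with $\|\sigma\|_\infty\le k$ and their inverses are equicontinuous \cite{LV}. For smooth $\sigma$, the map $w^\sigma$ is a diffeomorphism, and it depends continuously on $\sigma$ in the $C^\infty$ topology \cite{ES}.

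\subsection{The determinant line}

For a closed connected surface $X$, let $\lambda(X)$ be the top exterior power of the space of holomorphic one-forms. We quote two results.

\begin{theorem}[{\cite[\S\S5--6]{Segal}; see also \cite{Huang,Kriz}}]\label{th:det}
There is a holomorphic modular functor $\D$, with one label and one-dimensional values, whose restriction to families of closed connected surfaces is $\lambda^{\otimes2}$.
\end{theorem}

\begin{theorem}[\cite{Atiyah,Meyer}]\label{th:meyer}
For each $g\ge3$ there is a smooth family of closed Riemann surfaces of genus $g$, over a closed oriented surface, on which $\lambda$ has degree $\pm1$.
\end{theorem}

The second statement combines Meyer's surface bundles of signature $4$ with Atiyah's formula, by which the signature is $\pm4\deg\lambda$.

\subsection{Flat modular functors and their twists}

A \emph{weighted surface} is a pair $(X,w)$, where $X$ is a labelled rigged surface and $w\in\D(X)$ is non-zero. Labels are ignored in forming $\D(X)$. By Theorem \ref{th:det}, isomorphisms, unions and sewings make sense for weighted surfaces. A \emph{path} on $X$ is a continuous family $(J_t,w_t)$, $0\le t\le1$, with $J_t\in\J(X)$ and $0\ne w_t\in\D(X_{J_t})$.

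\begin{definition}
A \emph{flat modular functor with anomaly $\kappa\in\C^*$} assigns spaces $V(X,w)$ to weighted surfaces, subject to (M1)--(M3). It also assigns to each path a transport isomorphism between the spaces at its ends, subject to the following.
\begin{enumerate}
\item[(F1)] Transport respects concatenation and depends only on the homotopy class with fixed endpoints. Along $(J,e^{2\pi it}w)$ it is multiplication by $\kappa$.
\item[(F2)] Transport commutes with unions and sewings.
\item[(F3)] If a continuous family of isomorphisms $f_t$ carries one path to another, then their transports $T$ and $T'$ satisfy $V(f_1)T=T'V(f_0)$.
\end{enumerate}
\end{definition}

Since $\J(X)$ is convex, these are topological data. On each surface they amount to a representation of a central extension of the mapping class group by $\Z$. Up to conventions, this is the definition of \cite[\S6.7]{BK} expressed by local systems.

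Given $a,b\in\C$, we write
\[
\omega(\zeta)=\exp(a\zeta+b\bar\zeta),\qquad \zeta\in\C .
\]
Suppose that $\omega(2\pi i)=\kappa$, and let $T_\zeta$ be transport along $t\mapsto e^{t\zeta}w$. We define $V[a,b](X)$ to be the space of families $s(w)\in V(X,w)$ satisfying
\begin{equation}\label{eq:twist}
T_\zeta\, s(w)=\omega(\zeta)\,s(e^\zeta w).
\end{equation}
Evaluation at any $w$ is an isomorphism onto $V(X,w)$, and through these evaluations $V[a,b]$ inherits (M1)--(M3). If $V$ is finite-dimensional, flat frames and local sections of $\D$ make $V[a,b]$ a continuous modular functor. It is holomorphic when $b=0$.

\subsection{Gaussian measures}

For $k=1,2,3$, let $H^k$ be the space of functions $q=\sum q_nz^n$ on $\{|z|<2\}$ with
\[
\|q\|_k^2=\sum_{n\ge0}(1+n)^{2k}4^n|q_n|^2<\infty .
\]
Up to an equivalent norm, $H^k$ is a Banach algebra whose spectrum is the closed disk. We regard $B_k=H^k\oplus H^k$ as a real Hilbert space. The inclusion $B_2\to B_1$ is Hilbert--Schmidt, and $B_3\to B_1$ is of trace class. Hence there is a Gaussian probability measure $\gamma$ on $B_1$, of full support, with Cameron--Martin space $B_2$. The inner product $\langle\,,\rangle_2$ extends to a continuous pairing which identifies $B_3$ with the dual of $B_1$.

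\begin{theorem}[{Kuo \cite[Chapter II, \S5]{Kuo}}]\label{th:kuo}
Let $O\subset B_1$ be open, and let $M:O\to B_3$ be continuously differentiable. Suppose that $T=\mathrm{id}+M$ is a diffeomorphism onto an open subset of $B_1$. Then for bounded Borel $F$,
\[
\int_{T(O)}F\,d\gamma=\int_O F(Ty)\,|\det(I+M'(y))|\,
e^{-\langle M(y),y\rangle_2-\frac12\|M(y)\|_2^2}\,d\gamma(y),
\]
where $\det$ is the Fredholm determinant.
\end{theorem}

\section{Changing the complex structure in a disk}\label{local}

In this section $E$ is an arbitrary modular functor.

\subsection{Local transport}\label{se:transport}

An \emph{open disk} in $X$ is an open subset $U$ of the interior which is diffeomorphic to the plane. We write $J\sim_UJ'$ if the two structures agree outside a compact subset of $U$, and call the passage from $J$ to $J'$ a \emph{move in $U$}.

\begin{lemma}\label{le:local}
To each move $J\sim_UJ'$ is attached a line $L_U(J,J')$, depending only on the restrictions of $J$ and $J'$ to $U$. Its non-zero elements act as isomorphisms $E(X_J)\to E(X_{J'})$. These actions are compatible with composition of moves in $U$, with enlargement of $U$, and with isomorphisms, unions and sewings. Moves in disjoint disks commute.
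\end{lemma}

\begin{proof}
Choose a closed disk $D\subset U$ which contains the support of the move in its interior and has $J$-analytic boundary. Rig it analytically, as an outgoing disk with label $1$. Let $Y$ be the complementary surface. By (M2) and (M3),
\[
E(X_J)\cong E(Y)\otimes E(D_J),\qquad E(X_{J'})\cong E(Y)\otimes E(D_{J'}).
\]
So an element $z$ of the line $\Hom(E(D_J),E(D_{J'}))$ acts by $\mathrm{id}\otimes z$.

If $D$ lies in the interior of another such disk $D'$, this construction with $X=D'$ identifies the lines for $D$ and $D'$. Since sewings commute, the identifications are transitive and preserve the action on every $X$. Any two choices of $D$ lie in the interior of a third, by uniformization of $(U,J)$. This defines $L_U(J,J')$. The compatibilities follow from (M1) and (M2). For the last assertion, cut out both disks at once.
\end{proof}

The next lemma passes from moves to arbitrary changes of structure.

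\begin{lemma}\label{le:patch}
Let $x_J$, $J\in\J(X)$, be objects of a groupoid. Suppose that each move $J\sim_UJ'$ is assigned an isomorphism $x_J\to x_{J'}$. Suppose that the assignment respects composition in a fixed $U$, is unchanged by enlarging $U$, and makes moves in disjoint disks commute. Then it extends uniquely to a transitive system of isomorphisms between all the $x_J$.
\end{lemma}

\begin{proof}
By a partition of unity, any two structures are joined by a chain of moves. We must show that a closed chain gives the identity. The chain lies in some $\J_K(X)$. Fix a Riemannian metric, and choose $r>0$ so that all balls of radius at most $3r$ centered in $K$ are open disks. Call such a ball \emph{small} if its radius is at most $r$. Two small balls which meet lie in a common open disk. A move in $U$ is a composition of moves in small balls contained in $U$, so we may assume that all moves of the chain are small.

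Choose smooth functions $\chi_1,\dots,\chi_m\ge0$, supported in small balls $U_1,\dots,U_m$, with sum $1$ on $K$. For a coefficient $\mu\in\J_K(X)$, put $\mu_i=(\chi_1+\dots+\chi_i)\mu$. Let $P(\mu)$ be the composite along $0=\mu_0,\mu_1,\dots,\mu_m=\mu$.

Suppose that $\mu\sim_U\mu'$ with $U$ small. Then $\mu_i\sim_U\mu_i'$ for all $i$. Consider the square with corners $\mu_{i-1},\mu_i,\mu'_{i-1},\mu'_i$. If $U\cap U_i$ is empty, it commutes by hypothesis. Otherwise its four sides are moves in a single disk, and it commutes again. Hence the move from $\mu$ to $\mu'$ is assigned $P(\mu')P(\mu)^{-1}$, and the closed chain telescopes.
\end{proof}

\begin{remark}
Applied to isomorphisms modulo scalars, the two lemmas identify all the projective spaces $\mathbb{P}E(X_J)$; compare \cite{KL}. What remains to be understood is a scalar.
\end{remark}

\subsection{The cross-ratio}

A \emph{rectangle} consists of four smooth Beltrami coefficients
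\[
\sigma,\quad\sigma+\mu,\quad\sigma+\nu,\quad\sigma+\mu+\nu
\]
on $\Chat$, where $\mu$ is compactly supported in an open disk $U$ on which $\nu$ vanishes. We call $\sigma$ its base and $\mu,\nu$ its sides. A non-zero $z\in L_U(\sigma,\sigma+\mu)$ acts on $\Sph$ by a scalar $[z]_\sigma$ when we start from $\sigma$, and by a scalar $[z]_{\sigma+\nu}$ when we start from $\sigma+\nu$. The \emph{cross-ratio} is
\[
\tau_\sigma(\mu,\nu)=[z]_{\sigma+\nu}/[z]_\sigma\in\C^* .
\]
We omit $\sigma$ when it is zero, and write $\tau^E$ to indicate the functor.

Cut the sphere along $\partial D$, with $D$ as in Lemma \ref{le:local}. Choose non-zero vectors $x,x'$ for the two structures on $D$, and $y,y'$ for the two structures on the complementary disk. If $\langle x,y\rangle\in\Sph$ denotes the result of sewing, then
\begin{equation}\label{eq:cross}
\tau_\sigma(\mu,\nu)=\frac{\langle x',y'\rangle\,\langle x,y\rangle}{\langle x',y\rangle\,\langle x,y'\rangle}.
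\end{equation}
In particular, the cross-ratio depends only on the isomorphism classes of four rigged disks.

By Lemma \ref{le:local}, $\tau$ is invariant under orientation-preserving diffeomorphisms, and is multiplicative when either side is subdivided:
\begin{equation}\label{eq:mult}
\begin{split}
\tau_\sigma(\mu+\mu',\nu)&=\tau_\sigma(\mu,\nu)\,\tau_{\sigma+\mu}(\mu',\nu),\\
\tau_\sigma(\mu,\nu+\nu')&=\tau_\sigma(\mu,\nu)\,\tau_{\sigma+\nu}(\mu,\nu').
\end{split}
\end{equation}
It does not depend on $U$. Indeed, given two choices, we can subdivide $\mu$ into moves in balls contained in both.

\begin{definition}\label{de:meas}
$E$ is \emph{measurable} if $\tau(\mu,\nu)$ is a Borel function, for the $C^\infty$ topology, of the smooth coefficients $\mu$ supported in $\{|z|\le2/3\}$ and $\nu$ supported in $\{|z|\ge3/2\}$.
\end{definition}

By \eqref{eq:cross}, $\tau(\mu,\nu)$ is continuous if $E$ is continuous, and holomorphic if $E$ is holomorphic. For $E=\D$ we put
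\[
h_\sigma(\mu,\nu)=\log\tau^\D_\sigma(\mu,\nu),
\]
where the branch is continued from $0$ along $t\mu$, $0\le t\le1$. By convexity, any other path of moves in $U$ gives the same branch. Hence $h$ is invariant under diffeomorphisms and additive under subdivision.

Call two compact sets \emph{well separated} if a M\"obius transformation carries them into $\{|z|<1/8\}$ and $\{|z|>8\}$, respectively. Here and below, sets of the form $\{|z|>R\}$ include $\infty$.

\begin{lemma}\label{le:subdivide}
Let $K\subset U$ and $K'\subset\Chat\setminus U$ be compact, and let $k<1$. There are finite partitions of unity $\{\chi_i\}$ on $K$ and $\{\chi'_j\}$ on $K'$ with the following property. Take any rectangle whose sides are supported in $K$ and $K'$ and whose corners have norm at most $k$. Subdivide it into cells with sides $\chi_i\mu/n$ and $\chi'_j\nu/n$, for any $n\ge1$. Then each cell is diffeomorphic to a rectangle with base $0$, whose sides have well separated supports and norms at most $C\|\mu\|_\infty/n$ and $C\|\nu\|_\infty/n$. Here $C=(1-k^2)^{-1}$.
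\end{lemma}

\begin{proof}
The base $\sigma'$ of a cell has norm at most $k$. Apply $w^{\sigma'}$. By equicontinuity, the images of $K$ and $K'$ stay a definite spherical distance apart, while the images of sufficiently small sets are uniformly small. This gives the separation. The bounds follow from the chain rule for Beltrami coefficients.
\end{proof}

\section{Regularity of the cross-ratio}\label{regularity}

In this section $E$ is measurable. Let
\[
\mathcal{E}=L^\infty(\{|z|<1/8\})\oplus L^\infty(\{|z|>8\}),
\]
with the maximum norm. A \emph{smooth pair} is an element $u=(\mu,\nu)\in\mathcal{E}$ whose entries are smooth and compactly supported in these open sets.

A given rectangle can be realized on a sphere sewn from any two nearly standard disks. We will choose these disks at random, and move the dependence on $u$ from the unknown function to the measure.

\subsection{Disks and Schwarzian derivatives}

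For small $q\in H^1$, let $y_1=z+O(z^3)$ and $y_2=1+O(z^2)$ solve $y''+\frac12qy=0$. Double integration maps $H^1$ boundedly to $H^3$, so a Neumann series shows that $y_1,y_2\in H^3$ depend holomorphically on $q$. Thus
\[
f_q=y_1/y_2\in H^3\qquad\text{and}\qquad f_q'=y_2^{-2}\in H^3
\]
are holomorphic in $q$. The map $f_q$ is close to the identity, and its Schwarzian derivative $\mathcal{S}f_q$ is $q$.

Fix a smooth cutoff $\theta$ which is $1$ on $\{|z|\le3/2\}$ and $0$ on $\{|z|\ge7/4\}$. For small $q$, the map $\tilde f_q=z+\theta\,(f_q-z)$ is a diffeomorphism of $\Chat$. Its coefficient $\nu_q$ is supported in $\{3/2\le|z|\le7/4\}$ and is holomorphic in $q$. Let $\mu_p$ be the pull-back of $\nu_p$ by $z\mapsto1/z$. For small $x=(p,q)\in B_1$, define
\[
S(x)=\tau(\mu_p,\nu_q).
\]
This is a Borel function, and $S(0)=1$.

\begin{lemma}\label{le:shift}
There is a bounded holomorphic map
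\[
N(x,u)=\bigl(N_1(x,\mu),N_2(x,\nu)\bigr)
\]
from a neighborhood of $0$ in $B_1\times\mathcal{E}$ to $B_3$, with $N_1(x,0)=N_2(x,0)=0$, which has the following property. Put $\Theta_u(x)=x+N(x,u)$. Then for all small $x$ and all small smooth pairs,
\begin{equation}\label{eq:four}
\tau(\mu,\nu)=\frac{S(\Theta_{(\mu,\nu)}x)\;S(x)}{S(\Theta_{(\mu,0)}x)\;S(\Theta_{(0,\nu)}x)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=w^{\mu_p+\nu_q}$. It is close to the identity, and conformal on $\{|z|<1/2\}$ and $\{|z|>2\}$. The pull-backs $W^*\mu$ and $W^*\nu$ are supported in $\{|z|<1/7\}$ and $\{|z|>7\}$. Let $g$ be the normalized solution with coefficient $W^*\nu$, and define
\[
N_2(x,\nu)=(\mathcal{S}g\circ f_q)\,(f_q')^2 .
\]
Define $N_1$ in the same way after the substitution $z\mapsto1/z$.

\smallskip\noindent\textit{The identity \eqref{eq:four}:}
The map $g\circ\tilde f_q$ has coefficient $\nu_q+W^*\nu$. By the chain rule, its Schwarzian on the unit disk is $q'=q+N_2(x,\nu)$. So there is a M\"obius transformation $m$ for which $\tilde f_{q'}^{-1}\circ m\circ g\circ\tilde f_q$ is the identity on the closed unit disk. This map shows that the structures $\nu_q+W^*\nu$ and $\nu_{q'}$ on $\{|z|\ge1\}$ give isomorphic rigged disks. Likewise $\mu_p+W^*\mu$ and $\mu_{p'}$ give isomorphic rigged disks, where $p'=p+N_1(x,\mu)$.

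Now $W$ carries the rectangle with base $\mu_p+\nu_q$ and sides $W^*\mu$, $W^*\nu$ to the rectangle with base $0$ and sides $\mu$, $\nu$. Cutting the former along the unit circle and using \eqref{eq:cross} gives \eqref{eq:four}.

\smallskip\noindent\textit{Holomorphicity:}
Let $G=w^\nu\circ W$. On the annulus $4<|z|<6$, it is close to the identity and jointly holomorphic in $(z,x,\nu)$. Use a fixed cutoff to form $\tilde G=z+\theta_1(G-z)$, equal to $G$ for $4<|z|\le5$ and to $z$ for $|z|\ge11/2$. Its coefficient $\tilde\nu$, extended by zero, is holomorphic in $(x,\nu)$.

Both $g\circ G^{-1}$ and $w^{\tilde\nu}\circ\tilde G^{-1}$ are conformal on the exterior of the curve $G(\{|z|=9/2\})$. It follows that $w^{\tilde\nu}\circ g^{-1}$ extends from $g(\{|z|<5\})$ to a conformal automorphism of the sphere. Hence $\mathcal{S}g=\mathcal{S}w^{\tilde\nu}$ on $\{|z|<5\}$. On $\{|z|\le4\}$ this function is bounded and holomorphic in $(x,\nu)$. Finally, in the algebra $H^3$,
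\[
\mathcal{S}g\circ f_q=\frac1{2\pi i}\oint_{|\xi|=4}\mathcal{S}g(\xi)\,(\xi-f_q)^{-1}\,d\xi .
\]
So $N_2$ is bounded and holomorphic with values in $H^3$, and the same holds for $N_1$.
\end{proof}

\subsection{Averaging}

The map $N$ gains two derivatives, which is exactly what Theorem \ref{th:kuo} requires. Write $B(r)$ for the open ball of radius $r$ in $B_1$.

\begin{lemma}\label{le:density}
For every small $r>0$ there are $\epsilon>0$ and a probability measure $P$ on $B(r)$ with the following property. For $\|u\|<\epsilon$, the image of $P$ under $\Theta_u$ is carried by $B(2r)$ and has a density $\rho_u(y)$ with respect to $\gamma$. The density is smooth in $u\in\mathcal{E}$, and it and its first three $u$-derivatives are bounded uniformly in $(u,y)$.
\end{lemma}

\begin{proof}
Take $r$ so that $N$ is bounded on $B(4r)$ for small $u$. Let $P=\eta\,\gamma$, where $\eta\ge0$ is a smooth function of $\|x\|_1^2$ supported in $B(r)$. Since $N(x,0)=0$, the Cauchy estimates show that $N$ and $\partial_xN$ are $O(\|u\|)$ on $B(3r)$. So for small $u$, the map $\Theta_u$ is injective there and takes $B(r)$ into $B(2r)$. By the contraction principle it has an inverse $y\mapsto y+M(y,u)$ on $B(5r/2)$. The map $M(y,u)=-N(\Theta_u^{-1}y,u)$ is again bounded and holomorphic with values in $B_3$. Theorem \ref{th:kuo} gives
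\[
\rho_u(y)=\eta(y+M)\,|\det(I+\partial_yM)|\,\exp\bigl(-\langle M,y\rangle_2-\tfrac12\|M\|_2^2\bigr).
\]
After decreasing $\epsilon$, all derivatives of $M$ are bounded for $y\in B(2r)$, and $\partial_yM$ is uniformly small in trace norm. The assertion follows from the formula.
\end{proof}

\begin{lemma}\label{le:cont}
$S$ is continuous near $0$.
\end{lemma}

\begin{proof}
Let $C_0$ bound the densities in Lemma \ref{le:density}. By Lusin's theorem there is a compact set $Q\subset B(2r)$ on which $S$ is continuous, with $\gamma(B(2r)\setminus Q)<1/(4C_0)$. Fix a smooth pair of norm less than $\epsilon$. Each of the four points in \eqref{eq:four} lies outside $Q$ with $P$-probability less than $1/4$. So for some $x$ they all lie in $Q$.

These points form two pairs at distance $O(\|\mu\|_\infty)$, and $S|_Q$ is uniformly continuous and bounded away from zero. Therefore $\tau(\mu,\nu)\to1$ as $\|\mu\|_\infty\to0$, uniformly for $\|\nu\|_\infty<\epsilon$. The same holds with the roles of $\mu$ and $\nu$ exchanged. By M\"obius invariance, these limits are uniform over all sides with well separated supports.

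By \eqref{eq:mult},
\[
S(p',q)/S(p,q)=\tau_{\mu_p}(\mu_{p'}-\mu_p,\nu_q).
\]
Lemma \ref{le:subdivide}, with $n=1$, writes this as a product of a fixed number of cross-ratios with well separated sides. For $(p,q)$ in a small neighborhood of $0$, each factor tends to $1$ uniformly as $\|p'-p\|_1\to0$. The variable $q$ is treated in the same way.
\end{proof}

\begin{proposition}\label{pr:smooth}
There is a $C^2$ function $\ell^E$ near $0$ in $\mathcal{E}$, vanishing when $\mu=0$ or $\nu=0$, such that $\tau^E=\exp\ell^E$ on small smooth pairs.
\end{proposition}

\begin{proof}
By Lemma \ref{le:cont}, we can choose $r$ so that $S$ has a bounded continuous logarithm $s$ on $B(2r)$. Apply Lemma \ref{le:density} with this $r$. The function
\[
A(u)=\int s(\Theta_ux)\,dP(x)=\int_{B(2r)}s(y)\,\rho_u(y)\,d\gamma(y)
\]
is of class $C^2$. Put $\ell^E(\mu,\nu)=A(\mu,\nu)-A(\mu,0)-A(0,\nu)+A(0,0)$. For a smooth pair, this is the $P$-average of
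\[
s(\Theta_{(\mu,\nu)}x)-s(\Theta_{(\mu,0)}x)-s(\Theta_{(0,\nu)}x)+s(x).
\]
By \eqref{eq:four}, this expression is a logarithm of $\tau(\mu,\nu)$. It is continuous on the connected set $B(r)$, so it is constant and equals its average.
\end{proof}

\subsection{Computation of the cross-ratio}

For smooth $\mu$ and $\nu$ with well separated supports, Proposition \ref{pr:smooth} allows us to define
\[
\beta^E(\mu,\nu)=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}\tau^E(s\mu,t\nu)\qquad(s,t\in\mathbb{R}).
\]
For any smooth $\mu,\nu$ with disjoint supports, let
\[
I(\mu,\nu)=\iint\frac{\mu(z)\,\nu(z')}{(z-z')^4}\,dA(z)\,dA(z').
\]
Both expressions are M\"obius invariant.

\begin{lemma}\label{le:kernel}
There are constants $\alpha,\alpha'\in\C$ with $\beta^E=\alpha I+\alpha'\bar I$. If $E$ is holomorphic, then $\alpha'=0$.
\end{lemma}

\begin{proof}
Near any two distinct points, $\beta^E$ is a bounded real-bilinear form, since it is the mixed second derivative of $\ell^E$. By the kernel theorem it is given by a distribution on the complement of the diagonal in $\Chat\times\Chat$. This distribution has four components, of types $dz^2dz'^2$, $d\bar z^2d\bar z'^2$, $dz^2d\bar z'^2$ and $d\bar z^2dz'^2$.

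The distribution is invariant under $\mathrm{PSL}_2(\C)$, which is transitive on pairs of distinct points. So it is smooth, and is determined by its value at $(0,\infty)$. The stabilizer $z\mapsto cz$ acts on the four components by $1$, $1$, $(c/\bar c)^2$ and $(\bar c/c)^2$. The last two components therefore vanish, and the first two are multiples of the kernels of $I$ and $\bar I$. If $E$ is holomorphic, then $\beta^E$ is complex-bilinear, so $\alpha'=0$.
\end{proof}

In particular $\beta^\D=\alpha_0I$ for some constant $\alpha_0$. We will see in Section \ref{assembly} that $\alpha_0\ne0$.

\begin{proposition}\label{pr:integrate}
If $\beta^E=a\beta^\D+b\overline{\beta^\D}$, then on every rectangle
\begin{equation}\label{eq:star}
\tau^E=\omega(h)=\exp(ah+b\bar h).
\end{equation}
\end{proposition}

\begin{proof}
The quotient $R=\tau^E/\omega(h)$ is invariant under diffeomorphisms and multiplicative under subdivision. On small smooth pairs, $R=\exp F$ with $F=\ell^E-a\ell^\D-b\overline{\ell^\D}$. The function $F$ is $C^2$ and vanishes on both axes. Its mixed derivative at $0$ vanishes on smooth pairs. Integrating the mixed derivative over the square $(s\mu,t\nu)$, $0\le s,t\le 1$, gives
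\[
|F(\mu,\nu)|=o\bigl(\|\mu\|_\infty\|\nu\|_\infty\bigr)
\]
uniformly as the smooth pair tends to $0$ in $\mathcal{E}$.

Given a rectangle, apply Lemma \ref{le:subdivide} with $n$ large. There are $O(n^2)$ cells, and on each of them $R=\exp(o(n^{-2}))$, uniformly. Letting $n\to\infty$ gives $R=1$.
\end{proof}

\section{The flat structure}\label{flat}

\subsection{Transport in a disk}

Let $U\subset X$ be an open disk, and let $e:(U,J)\to\Chat$ be a conformal embedding. A move $J\sim_UJ'$ is carried by $e$ to a move on the sphere. Let
\[
Z_e^E(J,J')\in L_U(J,J')
\]
be the unique element which acts there as the identity of $\Sph$. We record three properties, valid for every modular functor.

\begin{enumerate}
\item[(Z1)] If $\mu$ is the coefficient of $e_*J'$ and $e_1=w^\mu\circ e$, then $Z_{e_1}(J',J'')Z_e(J,J')=Z_e(J,J'')$.
\item[(Z2)] If $f$ is a diffeomorphism compactly supported in $U$, then $Z_e(J,f_*J)$ acts as $E(f)$.
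\item[(Z3)] Let $e'$ be another embedding. After shrinking $U$, extend $e'\circ e^{-1}$ to a diffeomorphism of $\Chat$, with coefficient $\nu$. Then $Z_{e'}=\tau(\mu,\nu)^{-1}Z_e$, with $\mu$ as in (Z1).
\end{enumerate}
Properties (Z1) and (Z3) restate the definitions. For (Z2), note that $E(f|_D)$ is an element of $L_U(J,f_*J)$ which acts on $X$ as $E(f)$. On the sphere it acts by an isomorphism of spheres, and hence as the identity of $\Sph$.

Call a path $(J_t,w_t)$ a \emph{path in $U$} if $J_t$ is constant outside a compact subset of $U$. For such a path, define a continuous function $\zeta_t$ by
\[
w_t=e^{\zeta_t}Z_e^\D(J_0,J_t)\,w_0,\qquad\zeta_0=0,
\]
and put
\begin{equation}\label{eq:transport}
T=\omega(\zeta_1)\,Z_e^E(J_0,J_1):E(X_{J_0})\longrightarrow E(X_{J_1}).
\end{equation}
When only the weight varies, this reads $T=\omega(\zeta_1)$, and no disk is needed.

\begin{lemma}\label{le:independent}
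Formula \eqref{eq:transport} is independent of $e$, for all paths in all disks, if and only if \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
By (Z3), passing from $e$ to $e'$ adds $h(\mu,\nu)$ to $\zeta_1$ and divides $Z^E_e$ by $\tau^E(\mu,\nu)$. Up to diffeomorphism every rectangle occurs in this way: take $e=w^\sigma|_U$ and $e'=w^{\sigma+\nu}|_U$.
\end{proof}

\begin{lemma}\label{le:recover}
Let $E=V[a,b]$, and identify $E(X)$ with $V(X,w)$ by evaluation. Then the transport of $V$ along a path in a disk is given by \eqref{eq:transport}, for every $e$. In particular, $E$ satisfies \eqref{eq:star} and is measurable.
\end{lemma}

\begin{proof}
Cut out a disk $D$ as in Lemma \ref{le:local}. Write $w_t$ as a fixed weight on the complement, sewn to a weight $d_t$ on $D$. By (F2), transport on $X$ is the action of the element of $L_U(J_0,J_1)$ given by transport along $(J_t|_D,d_t)$. This element can be computed on the sphere, by means of $e$. There (F3), applied to the normalized uniformizing maps, turns the path into $e^{\zeta_t}w$ on the standard sphere. By \eqref{eq:twist}, its transport is $\omega(\zeta_1)$.
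\end{proof}

\subsection{Global transport}

\begin{proposition}\label{pr:flat}
Suppose that $E$ satisfies \eqref{eq:star}. Then $V(X,w)=E(X)$ is a flat modular functor with anomaly $\omega(2\pi i)$, for a unique transport extending \eqref{eq:transport}, and $E=V[a,b]$. If $E$ is continuous, its topology is that of $V[a,b]$.
\end{proposition}

\begin{proof}
\textit{Construction and (F1):}
Fix $X$ and a base weight. Let $\widetilde\D_J$ be the set of homotopy classes of paths from the base point to weights over $J$. Since each $\J_K(X)$ is convex, $\C$ acts simply transitively on $\widetilde\D_J$ by appending the paths $e^{t\zeta}w$. For the same reason, if $J\sim_UJ'$, then any points of $\widetilde\D_J$ and $\widetilde\D_{J'}$ are joined by a path in $U$, unique up to homotopy through paths in $U$. It follows that every path is homotopic to a concatenation of paths in disks. This proves uniqueness.

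Formula \eqref{eq:transport} is invariant under homotopies through paths in $U$. By Lemma \ref{le:independent} and (Z1), it respects concatenation in $U$ and enlargement of $U$. Let $x_J$ be the space of functions $v:\widetilde\D_J\to E(X_J)$ with $v(\tilde w+\zeta)=\omega(\zeta)v(\tilde w)$. Then \eqref{eq:transport} assigns an isomorphism $x_J\to x_{J'}$ to each move.

Consider moves in disjoint disks, with embeddings $e$ and $e'$, and perform them along segments with parameters $s$ and $t$. By Lemma \ref{le:local}, the weights $Z^\D_e(s)Z^\D_{e'}(t)w$ form a continuous section over the square. So the two routes around the square are homotopic, and $\zeta=0$ on each edge. The transports along the edges are the maps $Z_e^E$ and $Z^E_{e'}$, which commute.

Lemma \ref{le:patch} now identifies all the spaces $x_J$. Evaluating at the two ends of a lifted path defines its transport, and (F1) holds.

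\smallskip\noindent\textit{Property (F2):}
It suffices to treat paths in disks. For these, both $Z_e^E$ and $Z_e^\D$ commute with unions and sewings, by Lemma \ref{le:local}.

\smallskip\noindent\textit{Property (F3):}
A constant family of isomorphisms commutes with transport by naturality. After composing with $f_0^{-1}$ and deforming the path, it remains to prove the following. If $f_t$ is an isotopy from the identity, compactly supported in the interior, then transport along $((f_t)_*J,\D(f_t)w)$ is $E(f_1)$. When the isotopy is supported in a disk, this is (Z2) applied to $\D$ and to $E$.

A general isotopy is homotopic, with fixed endpoints, to a concatenation of isotopies supported in disks. To see this, subdivide time so that each step is $C^1$-close to the identity, and write the step as $\exp(v)$ for a Riemannian exponential map. Then pass through the maps $\exp((\chi_1+\dots+\chi_i)v)$, where $\{\chi_i\}$ is a fixed partition of unity subordinate to small balls. This proves (F3).

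By \eqref{eq:twist}, the elements of $V[a,b](X)$ are the constant families. So $V[a,b]=E$.

\smallskip\noindent\textit{Continuity:}
Let $E$ be continuous. Locally on $\J_K(X)$, transport is a composite of a fixed number of maps \eqref{eq:transport}, as in Lemma \ref{le:patch}. It is enough to show that $Z_e(J,J')$ is continuous in $(J,J')$, for both $E$ and $\D$, with a suitable choice of $e$. For $J$ near $J_0$, solve the Beltrami equation near $D$ and cut off. This gives diffeomorphisms close to the identity, continuous in $J$, which carry $J$ to $J_0$ near $D$. After applying them, the cut and the embedding $e$ can be kept fixed. Then $Z_e$ is defined by sewing maps and by uniformization of spheres, which are continuous.
\end{proof}

\subsection{Assembly of results}\label{assembly}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first show that $\alpha_0\ne0$. Otherwise Propositions \ref{pr:integrate} and \ref{pr:flat} apply to $E=\D$ with $a=b=0$. Transport is then independent of the weights, and makes $\D$ a flat line bundle over every family. This contradicts Theorem \ref{th:meyer}.

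Let $E$ be measurable. By Lemma \ref{le:kernel}, there are unique $a,b$ with $\beta^E=a\beta^\D+b\overline{\beta^\D}$. Propositions \ref{pr:integrate} and \ref{pr:flat} give $E=V[a,b]$. Conversely, Lemma \ref{le:recover} shows that every twist is measurable, and that its exponents are determined by its cross-ratio.

Finally, an isomorphism $V[a,b]\to V'[a,b]$ induces isomorphisms $V(X,w)\to V'(X,w)$ by evaluation. It respects the elements $Z_e$, since these are defined by (M1)--(M3). By Lemma \ref{le:recover} it respects transport in disks, and hence all transport. So it comes from a unique isomorphism $V\to V'$.
\end{proof}

\begin{corollary}\label{co:regular}
Let $E$ be measurable and finite-dimensional, with exponents $(a,b)$.
\begin{enumerate}
\item $E$ has a unique structure of continuous modular functor. It admits a holomorphic structure if and only if $b=0$.
\item Let $d_g$ be the dimension of $E$ on closed surfaces of genus $g\ge3$. Then $d_g>0$ and $2d_g(a-b)\in\Z$.
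\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{th:main}, Proposition \ref{pr:flat} and Lemma \ref{le:kernel}.

A pair of pants with all labels $1$ has a non-zero space, since capping it gives $\Sph$. So $d_g>0$ by (M2). Over the family of Theorem \ref{th:meyer}, the weights form a $\C^*$-bundle of degree $\pm2$. The fiber loop therefore has order two in the first homology of the total space. On the determinant of the local system $V$, this loop has monodromy $\kappa^{d_g}$. Hence $\kappa^{2d_g}=1$.
\end{proof}

\begin{remark}\label{re:top}
Suppose that $a=b=0$. Then transport ignores weights, and by (F3) the functor $E$ is defined on isotopy classes, rel boundary, of orientation-preserving homeomorphisms which respect riggings and labels. The sewing maps are natural for these. Here we use that such a homeomorphism is isotopic to a diffeomorphism which is conformal near the boundary, and that this diffeomorphism is unique up to isotopy of the same kind \cite[\S1.4]{FM}.
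\end{remark}

\section{One-dimensional modular functors}\label{rankone}

Call $E$ \emph{one-dimensional} if there is one label and each $E(X)$ is a line. Such functors are the possible projective anomalies of a CFT. For $a-b\in\Z$, write $\D^a\otimes\overline{\D}{}^{\,b}$ for the twist of the trivial flat functor.

\begin{theorem}\label{th:rankone}
Every measurable one-dimensional modular functor is isomorphic to $\D^a\otimes\overline{\D}{}^{\,b}$ for a unique pair with $a-b\in\Z$.
\end{theorem}

\begin{proof}
Write $E=V[a,b]$. We use that the mapping class group of a closed surface of genus at least three is perfect \cite[\S5.1]{FM}.

\smallskip\noindent\textit{The anomaly is trivial:}
By Corollary \ref{co:regular}, $\kappa=\pm1$. Rig both ends of the annulus $A=\{1/2\le|z|\le2\}$ as outgoing, so that $z\mapsto1/z$ exchanges the riggings. Sew a copy of the same one-holed surface of genus three to each end. The result is a closed surface $Y$ of genus six, with an involution $\iota$.

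The involution acts trivially on $E(A)$, as we see by capping $A$ with two equal disks. The exchange of factors is trivial on the square of a line. So $\iota$ acts trivially on $E(Y)$, and likewise on $\D(Y)$. On the other hand $Y/\iota$ has genus three, so $\iota$ acts on $\lambda(Y)$ by $(-1)^3=-1$.

On weighted closed surfaces of genus six, make $\lambda$ a local system by declaring the square roots of the weight to be parallel. Its anomaly is $-1$. If $\kappa=-1$, then $V\otimes\lambda^{-1}$ has anomaly $1$ and defines a character of the mapping class group. This character is $-1$ on $\iota$, which is impossible. Hence $\kappa=1$.

\smallskip\noindent\textit{The flat functor is trivial:}
Now Remark \ref{re:top} applies to $V[0,0]$, which we identify with $V$. We claim that mapping classes of connected surfaces act trivially. For a class fixing a non-empty boundary pointwise, sew the surface into a closed one of genus at least three. A class of a closed surface has a representative fixing a disk, which reduces it to that case. For a class permuting boundary components, cap with equal disks. Thus $V$ assigns a single line to each connected topological type.

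Choose non-zero vectors $d_\pm$ for the outgoing and incoming disks, and put $s_0=\langle d_+,d_-\rangle$. Given $s_g$ for the closed surface of genus $g$, remove one disk of each kind, divide by $d_+\otimes d_-$, and sew the two boundaries. Call the result $s_{g+1}$. For a connected bordered surface of genus $g$, choose the vector which gives $s_g$ on capping with the $d_\pm$.

These vectors are preserved by self-sewing. Sewing two different components multiplies them by a constant depending only on the two genera. Since sewings commute, the constant is unchanged when either genus is increased by one. It equals $1$ for two disks. So the chosen vectors trivialize $V$.
\end{proof}

The case $b=0$ is the Mumford--Segal theorem. The real values $a=b$ give the powers of $|\D|$, which are the real determinant lines considered in \cite{MP}.

\section{Quasisymmetric riggings}\label{qs}

Quasisymmetrically rigged surfaces can be sewn \cite[\S3]{RS}, so Definition \ref{de:mf} makes sense for them. Their moduli spaces are quotients of the Teichm\"uller spaces of bordered surfaces, on which sewing is holomorphic \cite[\S\S5--6]{RS}. In this setting we call a modular functor continuous, or holomorphic, if its spaces form bundles of that kind over the Teichm\"uller spaces, with structure maps of the same kind.

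\begin{theorem}\label{th:qs}
Let $E$ be measurable and finite-dimensional. The following are equivalent.
\begin{enumerate}
\item $E$ extends to a continuous modular functor on quasisymmetrically rigged surfaces.
\item $E$ extends to a holomorphic one.
\item $a=b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1).

Assume (1). The class of a rigged disk depends continuously on its Beltrami coefficient in $L^\infty$. So by \eqref{eq:cross} there is $\epsilon>0$ with the following property. If $\mu$ and $\nu$ are smooth, of norm at most $\epsilon$, and compactly supported on opposite sides of the unit circle, then $|\tau(\mu,\nu)-1|<1/2$. By \eqref{eq:star} and continuity along $t\mu$, we have $|ah+b\bar h|\le1$ on all such pairs.

The function $h(\xi\mu,\xi'\nu)$ is holomorphic for $|\xi|,|\xi'|\le1$. Its $\xi\xi'$ coefficient is bilinear in $(\mu,\nu)$, and so equals $\alpha_0I(\mu,\nu)$ by a partition of unity. Taking the Fourier coefficients of $ah+b\bar h$ at $\xi\xi'$ and $\overline{\xi\xi'}$ on the unit torus gives
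\[
|a\,\alpha_0\,I(\mu,\nu)|\le1,\qquad|b\,\alpha_0\,I(\mu,\nu)|\le1 .
\]
But $I$ is unbounded on these pairs. To see this, move the circle to the real line and choose one pair with $I\ne0$. Add up $n$ simultaneous horizontal translates of it. As their spacing tends to infinity, the norms are unchanged and $I$ tends to $n$ times its original value. Hence $a=b=0$.

Assume (3). For a quasisymmetrically rigged $X$, choose an analytically rigged $X_0$ and an orientation-preserving homeomorphism $X_0\to X$ which respects riggings and labels. Put $E(X)=E(X_0)$. By Remark \ref{re:top}, different choices give canonically isomorphic spaces. Such homeomorphisms can be sewn, so (M1)--(M3) hold. Over each Teichm\"uller space the markings trivialize these spaces, and in these trivializations the structure maps are constant. They are holomorphic because the underlying sewing maps are \cite[\S6]{RS}.
\end{proof}

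\section{Concluding remarks}\label{conclusion}

Some regularity hypothesis is needed in Theorem \ref{th:main}. Let $\varphi$ be a discontinuous automorphism of the field $\C$, and extend the scalars of $\D$ along $\varphi$. The result satisfies (M1)--(M3) and has cross-ratio $\varphi\circ\tau^\D$. Since $\tau^\D$ is holomorphic and non-constant, this function is discontinuous, so it is not of the form \eqref{eq:star}.

We do not know whether the cross-ratio of every modular functor is the composite of $h$ with some group homomorphism $\C\to\C^*$. Our proof uses both an integral and a limit, and gives no information on this point. The question appears to be close to that of whether the Bott class is a complete cobordism invariant of transversely holomorphic flows on three-manifolds.

Theorem \ref{th:qs} clarifies the roles of the two classes of riggings. Quasiconformal deformation theory is the main tool in our classification. But the quasisymmetrically rigged moduli spaces carry a continuous modular functor only when both central charges are zero, so other theories require a smaller class of parametrizations.

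\section{Notation}\label{notation}

\begin{itemize}
\item $\J(X)$, $\J_K(X)$ -- complex structures on $X$ which are unchanged near the boundary, or outside $K$.
\item $\Sph$ -- the value of a modular functor on the sphere.
\item $\lambda$, $\D$ -- the Hodge line, and the modular functor extending its square.
\item $V$, $\kappa$, $V[a,b]$ -- a flat modular functor, its anomaly and its twist.
\item $\omega(\zeta)=\exp(a\zeta+b\bar\zeta)$.
\item $L_U$, $Z_e$ -- the line of a move in $U$, and its generator determined by an embedding $e$.
\item $\tau^E$, $\beta^E$ -- the cross-ratio and its mixed derivative.
\item $h=\log\tau^\D$.
\item $B_k$, $\gamma$ -- spaces of pairs of Schwarzian derivatives, and the Gaussian measure on $B_1$.
\end{itemize}

\end{document}
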